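\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thm-intro}{Theorem}
\newtheorem{question-intro}[thm-intro]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Disjoint coverings by bottomless rectangles]{Disjoint coverings for finite and infinite families of bottomless rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{bottomless rectangle} is the product of an interval and a downward ray.
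Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt and Varadarajan asked for the least~$m$ such that every finite family of bottomless rectangles has a $k$-colouring in which each point covered~$m$ times is covered in all~$k$ colours.
This number was known to lie between~$2k-1$ and~$O(k^{5.09})$.

We show that it equals~$2k-1$ for every~$k$.
To do so we read the rectangles as the edges of a digraph and the points as nested dicuts that lose edges over time, and we prove a sharp transversal packing theorem for the hypergraphs that arise.
We also obtain versions for circular sectors, for nested classes of dicuts of bounded width, and for the finitely covered points of infinite families.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A family of sets is an \emph{$m$-fold covering} of a set~$P$ if each point of~$P$ lies in at least~$m$ of its members.
The union of~$k$ disjoint coverings is a $k$-fold covering.
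Pach~\cite{pach} initiated the study of the converse for geometric families: how large must~$m$ be for every $m$-fold covering to split into~$k$ coverings?
See~\cites{survey-old,survey-new} for surveys.

We consider \emph{bottomless rectangles}, such as ${[a,b]\times(-\infty,c]}$, whose colourings were first studied by Keszegh~\cite{keszegh}.
Let~$m_k^*$ be the least integer~$m$ such that every finite family of bottomless rectangles can be coloured with~$k$ colours so that each point lying in at least~$m$ members lies in a member of every colour.
The following question is the subject of a paper by Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt and Varadarajan.

\begin{question-intro}[\cite{six}]
\label{quest:main}
What is the value of~$m_k^*$?
\end{question-intro}

Keszegh~\cite{keszegh} proved that~${m_2^*=3}$; see also~\cite{KLP}.
For general~$k$, the best published upper bound is~${O(k^{5.09})}$.
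It combines results on octants by Cardinal, Knauer, Micek and Ueckerdt~\cite{octants} and by Keszegh and P\'alv\"olgyi~\cite{KP}.
A general conjecture from~\cite{survey-old} predicts linear growth.
In~\cite{six} it is shown that~${m_k^*\geq 2k-1}$, that~${2k-1}$ suffices for unit-width, tower-free and hanging families, and that~$3k$ suffices for pairwise intersecting families.
The problem in which points are coloured instead of rectangles is a different one, for which Asinowski et al.~\cite{asinowski} gave the bound~${3k-2}$.

Two standard methods are known to fail for Question~\ref{quest:main}.
Bottomless rectangles admit no shallow hitting sets, so one cannot remove one thin covering after another as Smorodinsky and Yuditsky~\cite{SY} did for half-planes.
Nor is there a semi-online algorithm, that is, one which never changes a colour, when the rectangles are presented from any of the four sides.
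Both facts are proved in~\cite{six}.

More is known about finding a single cheap covering.
Chakrabarty, Grant and K\"onemann~\cite{CGK} bounded the integrality gap of the corresponding linear programme, which they call \emph{priority line cover}, by~$2$.
Recently P\'alv\"olgyi~\cite{note3} obtained $\varepsilon$-nets of size~${O(1/\varepsilon)}$ for every hereditary family of hypergraphs whose large hyperedges can be $2$-coloured.
These results do not provide disjoint coverings.

\medskip

We answer Question~\ref{quest:main} by showing that the lower bound from~\cite{six} is the truth.
Our colouring treats all multiplicities at once.

\begin{thm-intro}
\label{thm:main}
Let~$k$ be a positive integer.
Every family of bottomless rectangles has a $k$-colouring such that each point that lies in exactly~${d<\infty}$ members lies in members of at least ${\min\{k,\lceil d/2\rceil\}}$ colours.
Moreover, ${m_k^*=2k-1}$.
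\end{thm-intro}

The approach has a parallel in the work of Gollin, Heuer and Stavropoulos~\cite{GHS} on Woodall's conjecture.
They proved that for a nested class of finite dicuts, each of size at least~$k$, there are~$k$ disjoint edge sets that meet every dicut of the class.
Their proof has three steps.
The dicuts are viewed as hyperedges, and nestedness is used to exclude an incidence pattern, namely proper odd cycles.
An extremal recolouring argument of Berge~\cite{berge} then packs transversals, and compactness lifts the result to infinite digraphs.

If each rectangle is viewed as an edge from its left to its right side, then the points of one horizontal line form a nested class of dicuts.
Raising the line deletes edges.
So Question~\ref{quest:main} asks for one colouring that serves a nested class at all stages of a deletion process.
We provide such a colouring for every nested class of bounded width; see Section~\ref{sec:prelims} for the definitions.

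\begin{thm-intro}
\label{thm:dicuts}
Let~$D$ be a digraph, let~$\mathcal{S}$ be a nested set of out-shores of width at most~${w\geq 1}$, and let~$\mathcal{F}$ be a chain of subsets of~$E(D)$.
For every positive integer~$k$ there is a $k$-colouring of~$E(D)$ such that each finite set ${B=\delta(S)\cap F}$ with~${S\in\mathcal{S}}$ and~${F\in\mathcal{F}}$ sees at least ${\min\{k,\lceil\abs{B}/(2w)\rceil\}}$ colours.
\end{thm-intro}

Some dependence on the width is necessary (Example~\ref{ex:width}).
Once edges are deleted, proper odd cycles do occur, and Berge's theorem no longer applies.
What nestedness still excludes is a different pattern, which we call a \emph{crown}.
Calling a hypergraph \emph{$t$-sweepable} if its hyperedges can be ordered without crowns of size~${t+1}$, we prove the following substitute for Berge's theorem.

\begin{thm-intro}
\label{thm:hyper}
Let~$k$ and~$t$ be positive integers.
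Every $t$-sweepable hypergraph of finite character has a $k$-colouring in which each hyperedge~$h$ sees at least ${\min\{k,\lceil\abs{h}/t\rceil\}}$ colours.
In particular, it has~$k$ disjoint transversals if all its hyperedges have size at least~${t(k-1)+1}$.
This bound is best possible for all~$k$ and~$t$.
\end{thm-intro}

The proof is short, and its final count is the one familiar from shallow hitting sets~\cite{SY}.
The new point is that a colour class has to be shallow only on the hyperedge currently being treated, and that this can be achieved by withdrawing colours assigned earlier.
This is how the proof avoids both obstructions from~\cite{six}.

\medskip

Section~\ref{sec:prelims} fixes the terminology.
We prove Theorem~\ref{thm:hyper} in Section~\ref{sec:packing} and deduce Theorem~\ref{thm:dicuts} in Section~\ref{sec:dicuts}.
Section~\ref{sec:rectangles} contains the proof of Theorem~\ref{thm:main} and its analogue for circular sectors.
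In Section~\ref{sec:infinite} we discuss points that are covered infinitely often.

\section{Preliminaries}
\label{sec:prelims}

Our notation follows~\cite{diestel} for graphs and~\cite{berge} for hypergraphs.
We write~$[k]$ for~${\{1,\dots,k\}}$.
Families may have repeated members, which are coloured independently and counted with multiplicity.
A \emph{chain} is a set of sets that is linearly ordered by inclusion.

\subsection{Hypergraphs}

A \emph{hypergraph}~$\mathcal{H}$ consists of a ground set~$X$ and a family of subsets of~$X$, its \emph{hyperedges}.
It has \emph{finite character} if all hyperedges are finite.
A \emph{transversal} is a subset of~$X$ that meets all hyperedges.

A \emph{$k$-colouring} of~$\mathcal{H}$ is any map ${c\colon X\to[k]}$.
A set~${h\subseteq X}$ \emph{sees} the colours in~$c(h)$, and it is \emph{colourful} if~${c(h)=[k]}$.
Thus~$\mathcal{H}$ has~$k$ disjoint transversals if and only if some $k$-colouring makes every hyperedge colourful.

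Let~$<$ be a linear order on the family of hyperedges.
A \emph{crown of size~$s$} at a hyperedge~$h$ consists of hyperedges ${h_1,\dots,h_s<h}$ and elements ${x_1,\dots,x_s\in h}$ such that, for all~${i,j\in[s]}$,
\[
    x_i\in h_j \quad\text{if and only if}\quad i=j .
\]
The elements~$x_i$ are necessarily distinct, and so are the hyperedges~$h_i$.
We call~$\mathcal{H}$ \emph{$t$-sweepable} if for some linear order there is no crown of size greater than~$t$.
This property is preserved when hyperedges are deleted.

For~${t=1}$ the condition says that the traces of the earlier hyperedges on any given hyperedge form a chain.
For finite hypergraphs this is a well-known description of total balancedness, cf.~\cite{HKS}; we shall not use this fact.

\subsection{Digraphs}

Let~$D$ be a digraph, not necessarily finite or weakly connected.
A set ${S\subseteq V(D)}$ is an \emph{out-shore} if no edge has its head in~$S$ and its tail outside~$S$.
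Its \emph{dicut}~$\delta(S)$ is the possibly empty set of edges with tail in~$S$ and head outside~$S$.

A set~$\mathcal{S}$ of out-shores is \emph{nested} if any two ${S,S'\in\mathcal{S}}$ satisfy one of
\[
    S\subseteq S', \qquad S'\subseteq S, \qquad S\cap S'=\emptyset, \qquad S\cup S'=V(D).
\]
It has \emph{width at most~$w$} if no~${w+1}$ of its elements are pairwise incomparable under inclusion.
A chain of out-shores is nested and has width at most~$1$.

\subsection{Rectangles}

A \emph{bottomless rectangle} is a set ${R=I_R\times J_R\subseteq\RR^2}$, where~$I_R$ is a non-empty interval and~$J_R$ has the form ${(-\infty,c]}$ or ${(-\infty,c)}$.
The interval~$I_R$ may contain both, one or none of its endpoints.

\section{Transversal packings of sweepable hypergraphs}
\label{sec:packing}

For fixed positive integers~$k$ and~$t$, the \emph{demand} of a finite hyperedge~$h$ is
\[
    d(h):=\min\{k,\lceil\abs{h}/t\rceil\}.
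\]

\subsection{Packing transversals}

We first treat finite hypergraphs.

\begin{lemma}
\label{lem:finite}
Every finite $t$-sweepable hypergraph has a $k$-colouring in which each hyperedge~$h$ sees at least~$d(h)$ colours.
\end{lemma}

\begin{proof}
List the hyperedges as ${h_1<\dots<h_n}$ in an order without crowns of size greater than~$t$.
Call a tuple ${(T_1,\dots,T_k)}$ of disjoint subsets of the ground set \emph{$j$-good} if each~${h\in\{h_1,\dots,h_j\}}$ meets at least~$d(h)$ of them.
We show by induction on~$j$ that a $j$-good tuple exists.
For~${j=0}$ we take empty sets.

Let~${j\geq1}$, and choose a $(j-1)$-good tuple ${(T_1,\dots,T_k)}$ for which ${\sum_i\abs{T_i}}$ is minimum.
We claim that
\begin{equation}
\label{eq:shallow}
    \abs{T_i\cap h_j}\leq t \qquad\text{for every } i\in[k].
\end{equation}
For each~${x\in T_i}$ there is a hyperedge ${g_x\in\{h_1,\dots,h_{j-1}\}}$ with ${g_x\cap T_i=\{x\}}$.
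Otherwise each of these hyperedges that meets~$T_i$ would also meet ${T_i\setminus\{x\}}$, and deleting~$x$ would give a smaller $(j-1)$-good tuple.
For ${x,y\in T_i}$ we therefore have ${x\in g_y}$ if and only if ${x=y}$.
So the elements ${x\in T_i\cap h_j}$ together with the hyperedges~$g_x$ form a crown at~$h_j$, which proves~\eqref{eq:shallow}.

Put ${d:=d(h_j)}$, and let~$a$ be the number of sets~$T_i$ that meet~$h_j$.
If ${a\geq d}$, then the tuple is already $j$-good, so suppose that ${a<d}$.
Since ${d\leq\lceil\abs{h_j}/t\rceil}$, we have ${\abs{h_j}\geq t(d-1)+1}$.
By~\eqref{eq:shallow}, the number of elements of~$h_j$ outside ${T_1\cup\dots\cup T_k}$ is at least
\[
    \abs{h_j}-ta \;\geq\; t(d-1-a)+1 \;\geq\; d-a .
\]
Moreover, ${k-a\geq d-a}$ of the sets~$T_i$ avoid~$h_j$.
Choose~${d-a}$ such elements and~${d-a}$ such sets, and add one of the elements to each of the sets.
The sets remain disjoint, none of them loses an element, and~$h_j$ now meets~$d$ of them.
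Hence the new tuple is $j$-good.

Finally, take an $n$-good tuple, give the elements of~$T_i$ colour~$i$, and colour the remaining elements arbitrarily.
\end{proof}

\begin{remark}
\label{rem:algorithm}
The proof only uses that no single element can be deleted from the chosen tuple.
So, given the order, it finds the colouring in polynomial time.
Note that~\eqref{eq:shallow} need not hold for~$h_j$ at later stages, and that an element may change its colour several times.
\end{remark}

\begin{corollary}
\label{cor:compact}
Every $t$-sweepable hypergraph of finite character has a $k$-colouring in which each hyperedge~$h$ sees at least~$d(h)$ colours.
\end{corollary}

\begin{proof}
Let~$X$ be the ground set.
For a hyperedge~$h$, let~$C_h$ be the set of all ${c\in[k]^X}$ with ${\abs{c(h)}\geq d(h)}$.
As~$h$ is finite,~$C_h$ is closed in the compact product space~$[k]^X$.
Any finitely many hyperedges form a finite $t$-sweepable hypergraph on their union, so the corresponding sets~$C_h$ have a common element by Lemma~\ref{lem:finite}.
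Hence all the sets~$C_h$ have a common element.
\end{proof}

\subsection{A matching lower bound}

The next construction combines the tree hypergraph of Pach, Tardos and T\'oth~\cite{PTT} with the substitution argument that gives the lower bound in~\cite{six}.
For~${t=2}$ it is essentially the construction from~\cite{six}.

\begin{construction}
\label{con:lower}
Fix a positive integer~$t$.
We define hypergraphs~$\mathcal{G}_k$ recursively.
The hypergraph~$\mathcal{G}_1$ has an empty ground set and one empty hyperedge.

For~${k\geq2}$, let~$T$ be the rooted tree in which every root--leaf path has~$t$ vertices and every non-leaf has ${t(k-1)}$ children.
For each leaf~$\ell$, let~$P_\ell$ be the vertex set of the path from the root to~$\ell$, and take a new copy~$\mathcal{G}^\ell$ of~$\mathcal{G}_{k-1}$.
The ground set of~$\mathcal{G}_k$ is the disjoint union of~$V(T)$ and the ground sets of these copies.
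Its hyperedges are
\begin{enumerate}
    \item the set~$C_v$ of children of~$v$, for each non-leaf~$v$ of~$T$; and
    \item the set ${P_\ell\cup h}$, for each leaf~$\ell$ and each hyperedge~$h$ of~$\mathcal{G}^\ell$.
\end{enumerate}
We say that a hyperedge of the second kind \emph{belongs to}~$\ell$.
\end{construction}

\begin{proposition}
\label{prop:lower}
The hypergraph~$\mathcal{G}_k$ is $t$-sweepable, all its hyperedges have size ${t(k-1)}$, and no $k$-colouring makes all of them colourful.
\end{proposition}

\begin{proof}
We use induction on~$k$, the case~${k=1}$ being clear.
Let~${k\geq 2}$.
The statement about sizes follows from ${t+t(k-2)=t(k-1)}$.

Suppose that some $k$-colouring makes all hyperedges colourful, where the root has colour~$k$, say.
Every set~$C_v$ sees colour~$k$, so we can descend from the root to a leaf~$\ell$ such that all of~$P_\ell$ has colour~$k$.
Then each hyperedge of~$\mathcal{G}^\ell$ sees all colours in~${[k-1]}$.
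Replacing colour~$k$ by colour~$1$ gives a $(k-1)$-colouring of~$\mathcal{G}^\ell$ that contradicts the induction hypothesis.

To order the hyperedges, list the sets~$C_v$ first.
Then go through the leaves~$\ell$ one at a time, and list the hyperedges belonging to~$\ell$ in an order that witnesses that~$\mathcal{G}^\ell$ is $t$-sweepable.
The sets~$C_v$ are disjoint, so there is no non-empty crown at any of them.

Suppose that ${h_1,\dots,h_s}$ and ${x_1,\dots,x_s}$ form a crown of size~${s>t}$ at ${P_\ell\cup h}$.
As ${\abs{P_\ell}=t}$, we may assume that ${x_1\in h}$.
Then~$h_1$ belongs to~$\ell$ and thus contains~$P_\ell$.
Since~$h_1$ contains no~$x_i$ other than~$x_1$, all the~$x_i$ lie in~$h$, and so all the~$h_i$ belong to~$\ell$.
Removing~$P_\ell$ from these hyperedges leaves a crown of size~$s$ in~$\mathcal{G}^\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
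The first statement is Corollary~\ref{cor:compact}.
If ${\abs{h}\geq t(k-1)+1}$, then ${d(h)=k}$, which gives the second.
The third follows from Proposition~\ref{prop:lower}.
\end{proof}

\section{Nested dicuts under the deletion of edges}
\label{sec:dicuts}

We need two properties of nested dicuts.
They are the ones that Gollin, Heuer and Stavropoulos~\cite{GHS} use to show that nested dicuts form a balanced hypergraph.

\begin{lemma}
\label{lem:between}
Let~$\mathcal{S}$ be a nested set of out-shores of a digraph~$D$, and let ${S,S',S''\in\mathcal{S}}$.
\begin{enumerate}
    \item\label{it:comparable} If ${\delta(S)\cap\delta(S')\neq\emptyset}$, then ${S\subseteq S'}$ or ${S'\subseteq S}$.
    \item\label{it:between} If ${S\subseteq S'\subseteq S''}$, then ${\delta(S)\cap\delta(S'')\subseteq\delta(S')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge in ${\delta(S)\cap\delta(S')}$ has its tail in ${S\cap S'}$ and its head outside ${S\cup S'}$.
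This rules out the last two alternatives in the definition of nestedness and proves~\eqref{it:comparable}.
In~\eqref{it:between}, an edge in ${\delta(S)\cap\delta(S'')}$ has its tail in ${S\subseteq S'}$ and its head outside ${S''\supseteq S'}$.
\end{proof}

Let~$D$,~$\mathcal{S}$,~$w$ and~$\mathcal{F}$ be as in Theorem~\ref{thm:dicuts}.
We write ${\mathcal{H}(D,\mathcal{S},\mathcal{F})}$ for the hypergraph on~$E(D)$ that has a hyperedge ${\delta(S)\cap F}$ for each pair ${(S,F)\in\mathcal{S}\times\mathcal{F}}$ for which this set is finite.

\begin{lemma}
\label{lem:sweepable}
The hypergraph ${\mathcal{H}(D,\mathcal{S},\mathcal{F})}$ is $2w$-sweepable.
\end{lemma}

\begin{proof}
Order the pairs linearly so that ${(S',F')}$ precedes ${(S,F)}$ whenever ${F'\supsetneq F}$, breaking ties arbitrarily.
Consider a crown at ${(S,F)}$, given by earlier pairs ${(S_1,F_1),\dots,(S_s,F_s)}$ and edges ${e_1,\dots,e_s\in\delta(S)\cap F}$.
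Since ${F\subseteq F_j}$, every~$e_i$ lies in every~$F_j$.
So the defining property of a crown becomes
\begin{equation}
\label{eq:crown}
    e_i\in\delta(S_j) \quad\text{if and only if}\quad i=j .
\end{equation}
As ${e_i\in\delta(S)\cap\delta(S_i)}$, Lemma~\ref{lem:between}\eqref{it:comparable} shows that each~$S_i$ contains~$S$ or is contained in~$S$.

Suppose that ${S\subseteq S_i\subseteq S_j}$ or ${S_j\subseteq S_i\subseteq S}$ for some~${i\neq j}$.
Then Lemma~\ref{lem:between}\eqref{it:between} gives ${e_j\in\delta(S)\cap\delta(S_j)\subseteq\delta(S_i)}$, contrary to~\eqref{eq:crown}.
Hence the sets~$S_i$ that contain~$S$ are distinct and pairwise incomparable, and so are those contained in~$S$.
There are at most~$w$ of either kind, whence ${s\leq 2w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dicuts}]
By Lemma~\ref{lem:sweepable} we may apply Theorem~\ref{thm:hyper} with ${t=2w}$ to ${\mathcal{H}(D,\mathcal{S},\mathcal{F})}$, which has finite character by definition.
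\end{proof}

If ${\mathcal{F}=\{E(D)\}}$, the theorem from~\cite{GHS} holds regardless of the width.
For longer chains this is no longer so, even with two colours.
To see this we realise the tree hypergraph of~\cite{PTT}.

\begin{example}
\label{ex:width}
Let~${m\geq2}$, and let~$T$ be the rooted tree in which every non-leaf has~$m$ children and all leaves are at distance~$m$ from the root.
Enumerate the vertices other than the root as ${v_1,\dots,v_n}$, in the order in which a depth-first search discovers them.

The digraph~$D$ has a source~$a_i$ for each~${i\in[n]}$ and a sink~$b_u$ for each non-leaf~$u$ of~$T$.
For each~$i$ it has an edge~$e_i$ from~$a_i$ to~$b_u$, where~$u$ is the parent of~$v_i$.
The sets ${S_j:=\{a_1,\dots,a_j\}}$ and ${V(D)\setminus\{b_u\}}$ together form a nested set of out-shores.

For a leaf~$v_j$, let~$F_j$ consist of all~$e_i$ such that~${i\geq j}$ or~$v_i$ is an ancestor of~$v_j$.
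A vertex and its descendants appear consecutively in our enumeration.
Hence the sets~$F_j$ decrease with~$j$, and the first of them is~$E(D)$.

Identify~$e_i$ with~$v_i$.
Then ${\delta(V(D)\setminus\{b_u\})}$ is the set of children of~$u$, and ${\delta(S_j)\cap F_j}$ is the path from the root to the leaf~$v_j$, without the root.
All these sets have size~$m$.
In a red--blue colouring, either some non-leaf has only blue children, or we can descend from the root to a leaf through red vertices.
So one of the sets is monochromatic.
\end{example}

\section{Coverings by rectangles and sectors}
\label{sec:rectangles}

\subsection{Bottomless rectangles}

We now translate Question~\ref{quest:main} into the language of dicuts.

\begin{construction}
\label{con:digraph}
Let~$\mathcal{R}$ be a family of bottomless rectangles.
The digraph~$D$ consists of pairwise disjoint edges~${a_Rb_R}$, one for each~${R\in\mathcal{R}}$, and we identify~$R$ with its edge.
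For ${x,y\in\RR}$ put
\begin{align*}
    S_x &:= \{a_R \colon I_R\cap(-\infty,x]\neq\emptyset\}\cup\{b_R \colon I_R\subseteq(-\infty,x)\},\\
    F_y &:= \{R\in\mathcal{R} \colon y\in J_R\}.
\end{align*}
\end{construction}

\begin{lemma}
\label{lem:translate}
The sets~$S_x$ form a chain of out-shores of~$D$, and the sets~$F_y$ form a chain.
For every point ${(x,y)}$, the set ${\delta(S_x)\cap F_y}$ consists of precisely those members of~$\mathcal{R}$ that contain ${(x,y)}$.
\end{lemma}

\begin{proof}
Since~$I_R$ is non-empty, ${b_R\in S_x}$ implies ${a_R\in S_x}$, so~$S_x$ is an out-shore.
The sets~$S_x$ increase with~$x$, and the sets~$F_y$ decrease with~$y$.
We have ${R\in\delta(S_x)}$ if and only if~$I_R$ has an element that is at most~$x$ and an element that is at least~$x$.
As~$I_R$ is an interval, this means that ${x\in I_R}$.
\end{proof}

The lower bound is due to Cardinal et al.~\cite{six}*{Theorem~4.2}.
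We give their argument in our notation, so that the value of~$m_k^*$ is derived here in full.

\begin{lemma}[\cite{six}]
\label{lem:realise}
Let~${t=2}$.
For every~$k$, the elements of~$\mathcal{G}_k$ can be represented by closed bottomless rectangles and its hyperedges by points, so that a rectangle contains a point if and only if the element lies in the hyperedge.
\end{lemma}

\begin{proof}
For~${k=1}$ we take one point and no rectangles.
For~${k\geq2}$, the tree in Construction~\ref{con:lower} is a star with ${m:=2k-2}$ leaves.
Represent its centre and its leaves by
\[
    Q:=[1,m+1]\times(-\infty,m+1]
    \quad\text{and}\quad
    R_i:=[0,i+1]\times(-\infty,m-i+1] \quad (i\in[m]).
\]
The point ${(0,0)}$ lies in every~$R_i$ but not in~$Q$, so it represents the set of leaves.

The open square ${U_i:=(i,i+1)\times(m-i,m-i+1)}$ is contained in~$Q$ and in~$R_i$.
It lies to the right of~$R_j$ if~${j<i}$, and above~$R_j$ if~${j>i}$.
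For each~$i$, take a representation of~$\mathcal{G}_{k-1}$ and apply a positive homothety that moves its points and the top sides of its rectangles into~$U_i$.
The rectangles of this copy lie in the strip ${(i,i+1)\times\RR}$, so they contain neither ${(0,0)}$ nor a point of another copy.
The resulting configuration represents~$\mathcal{G}_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:translate}, Theorem~\ref{thm:dicuts} applies with~${w=1}$ to the digraph from Construction~\ref{con:digraph} and gives the desired colouring.
Since ${\lceil d/2\rceil\geq k}$ for ${d\geq2k-1}$, it follows that ${m_k^*\leq2k-1}$.

By Proposition~\ref{prop:lower} and Lemma~\ref{lem:realise}, there is a finite family for which every $k$-colouring leaves some point that is covered ${2k-2}$ times without one of the colours.
Hence ${m_k^*\geq 2k-1}$.
\end{proof}

\begin{remark}
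\label{rem:lp}
Theorem~\ref{thm:main} is an integral strengthening of the bound on the integrality gap from~\cite{CGK}.
Indeed, consider a fractional covering of a point set by finitely many bottomless rectangles with non-negative costs, and suppose that its values are multiples of~$1/m$.
Multiplying by~$m$ yields an $m$-fold covering, which splits into ${\lceil m/2\rceil}$ coverings.
The cheapest of these costs at most twice as much as the fractional covering.
\end{remark}

\subsection{Circular sectors}

Theorem~\ref{thm:hyper} also allows the rectangles to wrap around.
A \emph{sector} is the set of all points of the plane whose distance from the origin lies in a given interval~${(0,r]}$ and whose polar angle lies in a given arc of the circle.

\begin{corollary}
\label{cor:sectors}
Every family of sectors has a $k$-colouring such that each point that lies in exactly~${d<\infty}$ members lies in members of at least ${\min\{k,\lceil d/2\rceil\}}$ colours.
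\end{corollary}

\begin{proof}
Form the hypergraph on the family of sectors that has, for each finitely covered point, the set of sectors containing it as a hyperedge.
Order these points by increasing distance from the origin, breaking ties arbitrarily.
By Theorem~\ref{thm:hyper}, it is enough to exclude crowns of size~$3$.

Suppose that sectors ${Z_1,Z_2,Z_3}$ with arcs ${A_1,A_2,A_3}$ and earlier points ${p_1,p_2,p_3}$ form a crown at~$p$.
No~$p_j$ is further from the origin than~$p$, and each~$Z_i$ contains~$p$.
So ${p_j\in Z_i}$ if and only if the angle of~$p_j$ lies in~$A_i$.

Starting from the angle of~$p$, choose one of the three arcs that extends furthest clockwise and one that extends furthest anticlockwise.
Some arc~$A_j$ is not chosen, and it is contained in the union of the chosen ones.
Then~$p_j$ lies in~$Z_i$ for some~${i\neq j}$, a contradiction.
\end{proof}

\section{Points covered infinitely often}
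\label{sec:infinite}

Theorem~\ref{thm:main} applies to families of any cardinality, but says nothing about points that lie in infinitely many members.
In the following two situations such points do not occur or can be avoided.

\begin{corollary}
\label{cor:infinite}
Let~$\mathcal{R}$ be a $(2k-1)$-fold covering of a set ${P\subseteq\RR^2}$ by bottomless rectangles.
Then~$\mathcal{R}$ splits into~$k$ coverings of~$P$ in each of the following cases.
\begin{enumerate}
    \item\label{it:pointfinite} Each point of~$P$ lies in only finitely many members of~$\mathcal{R}$.
    \item\label{it:compact} The set~$P$ is compact and all members of~$\mathcal{R}$ are open.
\end{enumerate}
\end{corollary}

\begin{proof}
Case~\eqref{it:pointfinite} is immediate from Theorem~\ref{thm:main}.
In case~\eqref{it:compact}, the intersections of~${2k-1}$ members of~$\mathcal{R}$ form an open cover of~$P$.
Hence a finite subfamily of~$\mathcal{R}$ is already a $(2k-1)$-fold covering of~$P$.
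We split it by~\eqref{it:pointfinite} and distribute the other members arbitrarily.
\end{proof}

The compactness argument in Corollary~\ref{cor:compact} does not reach infinite hyperedges, because seeing a given colour is then no longer a closed condition.
For general axis-parallel rectangles, Elekes, M\'atrai and Soukup~\cite{EMS} constructed an infinite-fold covering of the plane that does not split into two coverings.
For bottomless rectangles we leave the following open.

\begin{question}
Does every $(2k-1)$-fold covering of a subset of the plane by an arbitrary family of bottomless rectangles split into~$k$ coverings?
\end{question}

\end{document}

\begin{comment}
\end{comment}

% The reference list below belongs before \end{document}; it requires \usepackage{amsrefs}.

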